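\documentclass[a4paper]{amsart}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Kd}{\mathrm{D}}
\newcommand{\fil}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rad}{rad}
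\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}

\title{Frobenius categorifications with prescribed frozen variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a Hom-finite $2$-Calabi--Yau categorification of a cluster algebra lifts to a Frobenius exact category with a prescribed system of frozen variables. The projectives of such a lift are encoded by objects of the triangulated category, and we prove that a collection of objects arises from a lift with complete endomorphism algebras if and only if it generates the category under extensions and summands. In acyclic type, this happens exactly when no non-zero object is orthogonal to the collection. As applications, any cluster algebra whose mutable quiver has a Jacobi-finite non-degenerate potential acquires a Frobenius categorification once two frozen variables are added, and a skew-symmetric cluster algebra of finite type has one if and only if no exchange relation has a constant term. We also answer a question of Pressland on $2$-cycles in Hom-finite Frobenius cluster categories.
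\end{abstract}
\maketitle

\section{Introduction}

Frobenius exact categories are the classical tool for categorifying a cluster algebra together with its frozen variables, which correspond to the indecomposable projective-injective objects \cite{BIRSc,FK}. Such categories are known for unipotent cells and partial flag varieties \cite{GLS,BIRSc,DI}, for Grassmannians \cite{JKS}, for finite type with universal coefficients \cite{NC}, and for acyclic quivers with polarised principal coefficients \cite{P2}. Given such a category, in which some cluster-tilting object has a frozen Jacobian endomorphism algebra, Pressland \cite{P1} shows how to compare its mutations with those of Fomin and Zelevinsky. However, each of these categories comes from a construction special to its family. By contrast, in the absence of frozen variables, Amiot's cluster category \cite{A} is available for every Jacobi-finite quiver with potential. Moreover, some ice quivers have no Frobenius categorification at all, for example acyclic quivers with principal coefficients \cite[\S1.2]{KL}. The Higgs categories of Wu and Keller--Wu \cite{W,KW} get around this by being extriangulated rather than exact.

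The purpose of this paper is to decide which systems of frozen variables can be realised in an exact category. We fix a Hom-finite $2$-Calabi--Yau category $\cC$ with a cluster-tilting object, and study its \emph{Frobenius models}, meaning Frobenius categories with stable category $\cC$, finitely many indecomposable projectives, and complete endomorphism algebras. We prove the following.

\begin{enumerate}[label=(\roman*)]
\item In Section~\ref{s:models}, we attach to each indecomposable projective of a Frobenius model an object of $\cC$, called its frozen object. In Section~\ref{s:construction} we prove the main result, Theorem~\ref{t:main}: objects $M_1,\dotsc,M_m$ are the frozen objects of a Frobenius model if and only if they generate $\cC$ under extensions and direct summands.
\item In Section~\ref{s:filling}, we make this condition effective. For the cluster category of any acyclic quiver, it says only that no non-zero object is orthogonal to all the $M_f$ (Theorem~\ref{t:acyclic}). Such an object would have zero injective hull, so in acyclic type the obvious obstruction is the only one.
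\item In Section~\ref{s:mutation}, we deduce a necessary and sufficient condition for an ice quiver to have a Frobenius categorification (Theorem~\ref{t:ice}). If the mutable part has a Jacobi-finite non-degenerate potential, the condition can always be met by adding two frozen vertices. In finite type, it holds exactly when no mutable vertex ever becomes a source or a sink.
\item In Section~\ref{s:2-cycles}, we give a Hom-finite Frobenius cluster category with a $2$-cycle through a mutable vertex. Whether this can happen was left open in the corrigendum to \cite{P1}.
\end{enumerate}

The closest earlier work is that of Keller--Scherotzke \cite{KS}, who build Frobenius models of derived categories of Dynkin quivers from configurations of indecomposable objects, and of N\'ajera Ch\'avez \cite{NC}, who passes to their orbit categories. In Dynkin type, and for distinct indecomposable $M_f$, the existence part of our theorem is essentially contained in their work. They use mesh categories, which are not available in general. Instead we take the computation in \cite{KS} of the extensions between simple modules as a definition, and recover the category by Koszul duality. The tools are the weight truncations of Keller--Nicol\'as \cite{KN} and the ghost lemma \cite{Ch}. Positive dg algebras also appear in Fushimi's work on simple-minded systems \cite{Fu}.

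The categories we construct are usually Hom-infinite, which cannot be avoided in general (Remark~\ref{r:finiteness}), and we do not claim that their endomorphism algebras are noetherian. We also do not know whether the orthogonality criterion in (ii) is valid for every $\cC$.

Throughout, categories are linear over an algebraically closed field $\KK$, modules are right modules, and $\Kd=\Hom_\KK(-,\KK)$. The symbol $\cC$ always denotes an algebraic, idempotent complete, Hom-finite, $2$-Calabi--Yau triangulated category with suspension $\Sigma$ and a basic cluster-tilting object $T$.

\section{Frobenius models}
\label{s:models}

We start with the notion of generation that we need. Recall \cite{KR1} that each $X\in\cC$ has a \emph{presentation}, that is, a triangle
\[T^1\to T^0\to X\to\Sigma T^1,\qquad T^0,T^1\in\add T,\]
which is called \emph{minimal} if its first map is radical. The \emph{index} of $X$ is $\ind_TX=[T^0]-[T^1]$.

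\begin{defn}
For an object $M$ of a triangulated category, let $\fil{M}$ be the smallest full subcategory containing $M$ and closed under extensions and direct summands. We say that $M\in\cC$ \emph{fills} $\cC$ if $\fil{M}=\cC$. A morphism $g$ is an \emph{$M$-ghost} if $\Hom(M,g)=0$.
\end{defn}

No suspensions are allowed in this definition. Thus $T\oplus\Sigma T$ fills $\cC$, whereas a non-zero rigid object never does.

\begin{lem}[cf.~\cite{Ch}]
\label{l:ghost}
Let $M$ and $X$ be objects of a triangulated category.
\begin{enumerate}[label=(\roman*)]
\item If $X\in\fil{M}$, then there is $r$ such that $\Hom(X,-)$ kills every composite of $r$ $M$-ghosts.
\item Let $X=X_0\to X_1\to\dotsb$ be a sequence in which $X_{n+1}$ is the cone of a right $\add M$-approximation of $X_n$. Then each map is an $M$-ghost, and if $X\to X_r$ is zero for some $r$, then $X\in\fil{M}$.
\end{enumerate}
\end{lem}

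\begin{proof}
The property in (i) holds for $M$, passes to summands, and passes to extensions by adding the values of $r$. In (ii), the cocone of $X\to X_r$ lies in $\fil{M}$ by the octahedral axiom, and has $X$ as a summand when the map is zero.
\end{proof}

\begin{defn}
A \emph{Frobenius model} of $\cC$ is a Krull--Schmidt Frobenius exact category $\cE$, together with a triangle equivalence $\underline{\cE}\simeq\cC$, such that
\begin{enumerate}[label=(\roman*)]
\item $\cE$ has finitely many indecomposable projectives $P_1,\dotsc,P_m$ up to isomorphism, and
\item the endomorphism algebra of each object is pseudocompact, i.e.\ an inverse limit of finite-dimensional algebras.
\end{enumerate}
\end{defn}

Condition (ii) plays the role of condition (C2) in \cite[\S5]{P1}. It holds for Hom-finite categories, and for categories of Cohen--Macaulay modules over complete orders, as in \cite{JKS}.

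Let $\cE$ be a Frobenius model. Each $X\in\cC$ has a lift $\wh{X}\in\cE$ without projective summands, unique up to isomorphism. Splicing projective covers and injective hulls gives an acyclic complex of projectives $P_X^\bullet$ with radical differentials, in which $P_X^{-1}\to P_X^0$ has image $\wh{X}$. This identifies $\cC$ with the homotopy category of acyclic complexes of projectives. For $P$ projective put $s_f(P)=\Hom(P_f,P)/\rad(P_f,P)$, and define
\[\Phi_f(X)=H^0(s_f(P_X^\bullet))=s_f(P_X^0).\]
Then $\Phi_f$ is a homological functor on $\cC$, and $\dim\Phi_f(X)$ is the multiplicity of $P_f$ in the injective hull of $\wh{X}$. Since every map from $\wh{X}$ to a projective factors through $P_X^0$, and dually, there are natural isomorphisms
\begin{equation}
\label{eq:tops}
\Kd\Phi_f(X)\cong\frac{\Hom_\cE(\wh{X},P_f)}{\{\wh{X}\to P\xrightarrow{\rad}P_f\}},\qquad
\Phi_f(\Sigma^{-1}X)\cong\frac{\Hom_\cE(P_f,\wh{X})}{\{P_f\xrightarrow{\rad}P\to\wh{X}\}},
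\end{equation}
where $P$ runs over the projective objects.

\begin{prop}[cf.~\cite{BV}]
\label{p:representable}
Every homological functor $\Phi$ from $\cC$ to finite-dimensional vector spaces is representable.
\end{prop}

\begin{proof}
We first show that $\Phi$ is finitely generated. Choose $Z\in\add\Sigma T$ and $z\in\Phi(Z)$ generating the restriction of $\Phi$ to $\add\Sigma T$. By Hom-finiteness there is $v\colon Z\to Z'$ in $\add\Sigma T$ such that a map from $Z$ to an object of $\add\Sigma T$ kills $z$ if and only if it factors through $v$. Take a triangle $Z''\xrightarrow{w}Z\xrightarrow{v}Z'\to\Sigma Z''$, and lift $z$ to $z''\in\Phi(Z'')$.

Now let $x\in\Phi(X)$, and take a triangle $T^0\to X\xrightarrow{a}\Sigma T^1\xrightarrow{b}\Sigma T^0$. We have $\Phi(a)x=\Phi(h)z$ for some $h$. Then $bh$ kills $z$, so $bhw=0$ and $hw=ah'$ for some $h'\colon Z''\to X$. Hence $x-\Phi(h')z''$ comes from $\Phi(T^0)$. Thus $\Phi$ is generated by $z''$ and a basis of $\Phi(T)$.

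The same argument in $\cC^{\mathrm{op}}$ shows that $\Kd\Phi$ is finitely generated, so by Serre duality $\Phi$ embeds in a representable functor. Therefore $\Phi$ is the image of $\Hom(y,-)$ for some morphism $y\colon Y_1\to Y_0$. The generator $y\in\Phi(Y_0)$ is killed by $Y_0\to\cone y$, so it equals $\Phi(y)y_1$ for some $y_1\in\Phi(Y_1)$. The transformation $\Hom(Y_1,-)\to\Phi$ given by $y_1$ splits the inclusion of $\Phi$. Since idempotents split in $\cC$, we are done.
\end{proof}

\begin{defn}
The \emph{frozen objects} of $\cE$ are the objects $M_1,\dotsc,M_m\in\cC$ with $\Phi_f\cong\Hom_\cC(M_f,-)$.
\end{defn}

Frozen objects may be decomposable, zero, or isomorphic to one another. They are subject to one constraint.

\begin{prop}
\label{p:necessary}
The direct sum $M$ of the frozen objects of a Frobenius model fills $\cC$.
\end{prop}

\begin{proof}
Fix $X,Y\in\cC$. We claim that, for large $n$, every map $X\to Y$ which is a composite of $n$ $M$-ghosts is zero.

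Let $P=\bigoplus_fP_f$ and $J=\rad\End_\cE(P)$. Let $\wh{X}\to I'$ and $\iota\colon\wh{Y}\to I$ be injective hulls, and let $A=\End_\cE(\wh{X}\oplus\wh{Y}\oplus I\oplus I'\oplus P)$. By \eqref{eq:tops}, any lift $\wh{g}$ of a ghost $g\colon Z\to Z'$ satisfies $\Hom(\wh{Z}',P)\,\wh{g}\subseteq J\Hom(\wh{Z},P)$. So a composite of $n$ ghosts from $X$ to $Y$ has a lift in
\[V_n=\{\psi\colon\wh{X}\to\wh{Y}:\iota\psi\in\overline{(\rad A)^n}\}.\]
The $V_n$ form a decreasing sequence of closed subspaces. Their intersection is zero, because $A$ is pseudocompact and $\iota$ is a monomorphism. The maps factoring through a projective form the image of the continuous linear map $\Hom(I',\wh{Y})\to\Hom(\wh{X},\wh{Y})$. This image is closed and of finite codimension, hence open. By linear compactness it contains $V_n$ for large $n$, which proves the claim.

Now take the sequence $X=X_0\to X_1\to\dotsb$ of Lemma~\ref{l:ghost}(ii). By the claim, there is $n$ such that $\Hom(-,T)$ kills $X\to X_n$, and then $r>n$ such that $\Hom(-,\Sigma T)$ kills $X_n\to X_r$. Using a presentation of $X_r$, the second map factors through $\add T$. Hence $X\to X_r$ is zero, and $X\in\fil{M}$.
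\end{proof}

\section{Construction}
\label{s:construction}

In this section we show that the constraint of Proposition~\ref{p:necessary} is the only one.

\begin{thm}
\label{t:main}
Let $M_1,\dotsc,M_m\in\cC$. There is a Frobenius model of $\cC$ with frozen objects $M_1,\dotsc,M_m$ if and only if $M=\bigoplus_fM_f$ fills $\cC$.
\end{thm}

Assume for the rest of the section that $M$ fills $\cC$. Since $\cC$ is algebraic and idempotent complete, we may identify it with $\per\Lambda$, where $\Lambda$ is the dg endomorphism algebra of $M$ \cite[Thm.~3.8]{K}. It has orthogonal idempotents $e_f$ with $M_f=e_f\Lambda$, so that $\Hom(M_f,X)=H^0(X)e_f$.

Let $L=\KK^m$, acting on $\Lambda$ via the $e_f$. Choose an $L$-bimodule complement $R^1$ to the coboundaries in $\Lambda^1$, and put
\[R=L\oplus R^1\oplus\Lambda^2\oplus\Lambda^3\oplus\dotsb.\]
This is a dg algebra with $H^0R=L$, and the natural map $R\to\Lambda$ is bijective on $H^p$ for $p\geq1$. Let $S_f=e_fR/e_fR^{\geq1}$ and $S=\bigoplus_fS_f$. We write $\cD$ for the derived category of $R$, and $\cD^{\geq n}$ and $\cD^{\leq n}$ for the subcategories of modules with cohomology in the indicated degrees. Restriction from $\Lambda$ to $R$ is omitted from the notation, and its left adjoint is $\pi=-\otimes^{\mathbf{L}}_R\Lambda$. We also write $\kappa Y$ for the cone of the unit $Y\to\pi Y$. Thus $\kappa$ is an exact functor, and $\kappa R\in\cD^{\leq0}$.

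As in \cite{KN}, a dg $R$-module $Y$ has a dg submodule $\sigma_{\geq n}Y$, consisting of $Y^{>n}$ and an $L$-complement to the coboundaries in $Y^n$. It has the same cohomology as $Y$ in degrees at least $n$, and none in lower degrees. If $Y$ has cohomology only in degree $0$, then projecting $\sigma_{\geq0}Y$ onto $H^0Y$ shows that $Y$ is isomorphic in $\cD$ to a direct sum of copies of the $S_f$.

The filling hypothesis enters through the following lemma.

\begin{lem}
\label{l:cells}
Let $X$ be a dg $\Lambda$-module and $u\colon Y\to X$ a morphism in $\cD$. Assume that $Y\in\cD^{\geq0}$, that $H^0Y$ is finite-dimensional, and that $\cone u\in\cD^{\leq-1}$. Then
\begin{enumerate}[label=(\roman*)]
\item the adjoint morphism $\pi Y\to X$ is an isomorphism, and
\item $Y$ is isomorphic to a dg module $F=\bigcup_nF_n$, where $F_0=0$, each $F_{n+1}$ is obtained from $F_n$ by freely adjoining finitely many generators of degree $0$, and
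\begin{equation}
\label{eq:socle}
F_{n+1}^0=\{v\in F^0:dv\in F_n\}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $u$ is a map of dg modules. We construct maps $F_n\to Y$ whose cones $C_n$ lie in $\cD^{\geq0}$, with $V_n=H^0C_n$ finite-dimensional. Given $F_n$, choose cocycles representing $V_n$, and use them to attach $V_n\otimes_LR$ to $F_n$ and to extend the map to $Y$. Then $C_{n+1}$ is the cone of a map $V_n\otimes_LR\to C_n$ which is bijective on $H^0$. Hence $C_{n+1}\in\cD^{\geq0}$, the space $V_{n+1}$ embeds in $V_n\otimes_LH^1R$, and $C_n\to C_{n+1}$ is zero on $H^0$.

Let $X_n$ be the cone of the induced map $F_n\otimes_R\Lambda\to X$. The cone of the natural map $C_n\to X_n$ is an extension of $\cone u$ and $\Sigma\kappa F_n$, and so lies in $\cD^{\leq-1}$. Thus $H^pC_n\to H^pX_n$ is surjective for $p=0$ and bijective for $p\geq1$. In particular, each $X_n\to X_{n+1}$ is zero on $H^0$, so is an $M$-ghost in the derived category of $\Lambda$.

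Since $\Sigma^{-p}M\in\fil{M}$ for all $p$, Lemma~\ref{l:ghost}(i) gives $\varinjlim H^pX_n=0$ for all $p$. It follows that $\varinjlim H^pC_n=0$ for all $p$ as well. So $F\to Y$ and $F\otimes_R\Lambda\to X$ are quasi-isomorphisms, which proves (i). Finally, $F/F_n\cong C_n$ is concentrated in non-negative degrees and has $H^0=V_n$, which is \eqref{eq:socle}.
\end{proof}

\begin{defn}
Let $\cE$ be the full subcategory of $\cD$ on the objects $Y\in\cD^{\geq0}$ such that $H^0Y$ is finite-dimensional, $\pi Y\in\per\Lambda$, and $\kappa Y\in\cD^{\leq-1}$.
\end{defn}

This subcategory is closed under extensions and summands, and Lemma~\ref{l:cells}(ii) applies to each of its objects.

\begin{lem}
\label{l:objects}
The category $\cE$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $X\in\per\Lambda$, the module $\wh{X}=\sigma_{\geq0}X$ lies in $\cE$, and $\pi\wh{X}\cong X$.
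\item We have $\pi S=0$ and $S\in\cE$.
\item Each $Y\in\cE$ fits into a triangle $Y\to I\to Y^+\to\Sigma Y$ with $I\in\add S$ and $Y^+\in\cE$, whose first map is bijective on $H^0$.
\item If $Y\in\cE$, $Z\in\cD$ and $H^0Z=0$, then $\Hom_\cD(Y,Z)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply Lemma~\ref{l:cells} to $\sigma_{\geq0}X\to X$. Applying it to $\Sigma R^{\geq1}\to\Sigma\Lambda$ shows that $\pi$ inverts the inclusion $R^{\geq1}\to R$. Hence $\pi S=0$ and $\kappa S=\Sigma S$, which gives (ii).

For (iii), take $I=Y/\sigma_{\geq1}Y$ and $Y^+=\Sigma\sigma_{\geq1}Y$. Then $\pi Y^+\cong\Sigma\pi Y$, the space $H^0Y^+\cong H^1\pi Y$ is finite-dimensional, and $\kappa Y^+$ is an extension of $\kappa I$ and $\Sigma\kappa Y$. So $Y^+\in\cE$.

For (iv), replace $Y$ by $F$ as in Lemma~\ref{l:cells}. The obstruction to extending a null-homotopy of a map $F\to Z$ over a new generator lies in $H^0Z$, and so vanishes.
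\end{proof}

\begin{lem}
\label{l:KS}
For $Y\in\cE$, the algebra $\End(Y)$ is pseudocompact, and an endomorphism vanishing on $H^0Y$ is radical. In particular, $\cE$ is Krull--Schmidt, and the $S_f$ are indecomposable and pairwise non-isomorphic.
\end{lem}

\begin{proof}
Replace $Y$ by $F$. There are no non-zero maps $F\to F$ of degree $-1$, so $\End(Y)$ is the algebra of dg module endomorphisms of $F$. By \eqref{eq:socle} and induction, these preserve each $F_n$. Hence $\End(Y)=\varprojlim\End(F_n)$ is pseudocompact.

If $\varphi$ vanishes on $H^0F=F_1^0$, then \eqref{eq:socle} gives $\varphi(F_{n+1})\subseteq F_n$ for all $n$, so $1-\varphi$ is invertible. Such $\varphi$ form an ideal of finite codimension, which therefore lies in the radical, and so $\End(Y)$ is semiperfect. Idempotents split in $\cD$, hence in $\cE$. The last assertion follows since $H^0S_f=e_fL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
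By Proposition~\ref{p:necessary}, it remains to show that $\cE$ is a Frobenius model with the required frozen objects. Let $Y,Y'\in\cE$. By Lemma~\ref{l:objects}(iv) we have $\Hom(Y,\Sigma^{-1}Y')=0$. By a theorem of Dyer \cite[Prop.~2.5]{J}, an extension-closed subcategory with this property is exact, with conflations given by the triangles and $\Ext^1_\cE(Y,Y')=\Hom_\cD(Y,\Sigma Y')$.

Lemma~\ref{l:objects}(iv) also gives $\Hom(Y,\kappa Y')=0=\Hom(Y,\Sigma\kappa Y')$. Applying $\Hom(Y,-)$ to the triangle defining $\kappa Y'$, and using adjunction, we obtain an exact sequence
\[\Hom(Y,\Sigma^{-1}\kappa Y')\to\Hom_\cE(Y,Y')\xrightarrow{\pi}\Hom_\cC(\pi Y,\pi Y')\to0\]
and an isomorphism
\begin{equation}
\label{eq:ext}
\Ext^1_\cE(Y,Y')\cong\Hom_\cC(\pi Y,\Sigma\pi Y').
\end{equation}
Since $\Hom(Y^+,\kappa Y')=0$, every map $Y\to\Sigma^{-1}\kappa Y'$ factors through the map $Y\to I$ of Lemma~\ref{l:objects}(iii). So the maps killed by $\pi$ are exactly those factoring through $\add S$. By Lemma~\ref{l:objects}(i), $\pi$ induces an equivalence $\cE/[\add S]\simeq\cC$.

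By \eqref{eq:ext}, an object $Y$ is projective if and only if $\pi Y=0$, that is, $Y\in\add S$, and the same holds for injectives. There are enough injectives by Lemma~\ref{l:objects}(iii). Given $Y$, choose $Y'\in\cE$ with $\Sigma\pi Y'\cong\pi Y$. Under \eqref{eq:ext}, this isomorphism gives a conflation ending in $Y$ whose middle term is killed by $\pi$, so there are enough projectives. Thus $\cE$ is Frobenius. As $\pi$ takes conflations functorially to triangles, the equivalence $\underline{\cE}\simeq\cC$ is a triangle equivalence. With Lemma~\ref{l:KS}, we conclude that $\cE$ is a Frobenius model, with $P_f=S_f$.

Finally, let $X\in\cC$. Every map $S_f\to X$ in $\cD$ vanishes by adjunction, whereas $H^0\wh{X}\to H^0X$ is bijective. So $\wh{X}$ has no projective summands. The map $\wh{X}\to I$ is bijective on $H^0$, so it is left minimal by Lemma~\ref{l:KS}, and is therefore an injective hull. Hence
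\[\Phi_f(X)=s_f(I)=H^0(I)e_f\cong H^0(X)e_f=\Hom_\cC(M_f,X),\]
naturally in $X$.
\end{proof}

\begin{rem}
\label{r:finiteness}
Recall from \cite{P1} that a Krull--Schmidt stably $2$-Calabi--Yau Frobenius category with cluster-tilting objects is a \emph{Frobenius cluster category} if their endomorphism algebras have global dimension at most $3$. If such a category is Hom-finite, then the radicals of these algebras consist of sums of commutators \cite{L}. The same is then true of the stable endomorphism algebras. So the cluster category of a non-rigid potential has no model of this kind, although it has many Frobenius models by Theorem~\ref{t:main}.
\end{rem}

\section{Filling}
\label{s:filling}

If $M$ fills $\cC$, then $\Hom(M,X)\ne0$ for all $X\ne0$. In terms of a model, this just says that non-zero objects have non-zero injective hulls. In this section we give conditions under which the converse holds.

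\begin{prop}
\label{p:ct-fill}
Assume that $\fil{M}$ contains a cluster-tilting object $U$, and that $\Ext^1(M,U_i)\ne0$ for every indecomposable summand $U_i$ of $U$. Then $M$ fills $\cC$.
\end{prop}

\begin{proof}
The $M$-ghosts in $\End(\Sigma U)$ form an ideal containing no non-zero idempotent, so its $r$-th power vanishes for some $r$. Every $U$-ghost factors through $\add\Sigma U$. Given a composite of $2r+1$ ghosts for $M\oplus U$, factor the first, third, fifth, and so on in this way. The composite then contains $r$ consecutive $M$-ghosts between objects of $\add\Sigma U$, and so is zero. By Lemma~\ref{l:ghost}(ii), $\cC=\fil{M\oplus U}=\fil{M}$.
\end{proof}

For a rigid object $U$, the \emph{reduction} $\cC_U=\{X:\Ext^1(U,X)=0\}/[\add U]$ is again a $2$-Calabi--Yau triangulated category, whose extension groups and triangles are inherited from $\cC$. It vanishes if and only if $U$ is cluster-tilting \cite[\S4]{IY}. Reductions of acyclic cluster categories are again acyclic cluster categories, by \cite[Thm.~2.13]{BMR} and the recognition theorem of \cite{KR2}.

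\begin{thm}
\label{t:acyclic}
Assume that $\cC$ is the cluster category of an acyclic quiver or, more generally, that $\fil{M}$ contains a rigid object whose reduction is such a category. Then $M$ fills $\cC$ if and only if $\Hom(M,X)\ne0$ for all $X\ne0$.
\end{thm}

We need two lemmas. The first lifts orthogonality from a reduction.

\begin{lem}
\label{l:negligible}
Let $\cX\subseteq\cC$ be closed under extensions and summands, let $U\in\cX$ be rigid, and let $X_1,X_2,\dotsc$ be objects of $\cC$ having no non-zero summand in common with $U$. Call $Y$ \emph{negligible} if $\Ext^1(Y,X_j)=0$ for all but finitely many $j$. If every $Y\in\cX$ with $\Ext^1(U,Y)=0$ is negligible, then so is every $Y\in\cX$.
\end{lem}

\begin{proof}
Suppose not, and choose a non-negligible $Y\in\cX$ minimising $\dim\Ext^1(U,Y)=\dim\Ext^1(Y,U)$. This number is non-zero, so there is an indecomposable summand $Z$ of $\Sigma^{-1}U$ with $\Hom(Z,Y)\ne0$. Choose $\eta\colon Z\to Y$ non-zero and annihilated by $\rad\End(Z)$. By Serre duality there is also a non-zero map $\zeta\colon Y\to\Sigma^2Z$.

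Let $Y'$ be the cone of $\eta$ and $Y''$ the cocone of $\zeta$. Both are extensions of $Y$ and $\Sigma Z$, so they lie in $\cX$. Since $U$ is rigid, $\Ext^1(U,Y')$ is a proper quotient of $\Ext^1(U,Y)$, and $\Ext^1(Y'',U)$ is a proper quotient of $\Ext^1(Y,U)$. So $Y'$ and $Y''$ are negligible. We may therefore choose $j$ and a non-zero map $\xi\colon Y\to\Sigma X_j$ with $\Ext^1(Y',X_j)=0=\Ext^1(Y'',X_j)$. The first vanishing gives $\xi\eta\ne0$, and the second gives $\xi=\alpha\zeta$ for some $\alpha\colon\Sigma^2Z\to\Sigma X_j$.

Let $t\colon\Hom(Z,\Sigma^2Z)\to\KK$ be the trace of Serre duality, and let $\beta\colon\Sigma X_j\to\Sigma^2Z$ be any map. As $\Sigma Z$ is not a summand of $X_j$, we have $\beta\alpha=\Sigma^2\rho$ with $\rho\in\rad\End(Z)$. Then
\[t(\beta\xi\eta)=t(\Sigma^2\rho\circ\zeta\eta)=t(\zeta\eta\rho)=0.\]
Since $\beta$ was arbitrary, $\xi\eta=0$, a contradiction.
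\end{proof}

\begin{lem}
\label{l:tame}
Let $\cC$ be the cluster category of a connected acyclic quiver $Q$. Let $\cX\subseteq\cC$ be a non-zero subcategory, closed under extensions and summands, which contains no non-zero rigid object. Then $\cX$ consists of regular $\KK Q$-modules, and $Q$ is of extended Dynkin type.
\end{lem}

\begin{proof}
Indecomposable objects other than regular modules are rigid, which gives the first claim. Choose a non-zero $X\in\cX$ of minimal dimension. It is not rigid, so $\Ext^1_{\KK Q}(X,X)\ne0$, and there is a non-zero module map $h\colon X\to\tau X$. In the derived category, $\cone h=\coker h\oplus\Sigma\ker h$. Since $\tau\cong\Sigma$ on $\cC$, the object
\[\Sigma^{-1}\cone h\cong\tau^{-1}\coker h\oplus\ker h\]
is an extension of $X$ by itself in $\cC$, and so lies in $\cX$.

By minimality, $\ker h=0$. The object $\tau^{-1}\coker h$ is regular, so is a module. It is the cone of the non-zero module map $\tau^{-1}h\colon\tau^{-1}X\to X$, and hence is a proper quotient of $X$. By minimality it is also zero. Thus $X\cong\tau X$, which forces $Q$ to be of extended Dynkin type.
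\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:acyclic}]
Assume that $\Hom(M,X)\ne0$ for all $X\ne0$, and let $\cX=\fil{M}$. Enlarge the given rigid object (or the zero object) to a rigid $U\in\cX$ with as many non-isomorphic summands as possible. If $U$ is cluster-tilting, we are done by Proposition~\ref{p:ct-fill}.

Otherwise, $\cC_U$ has a direct factor $\cC'$ which is the cluster category of a non-empty connected acyclic quiver. The objects of $\cC'$ coming from $\cX$ form a subcategory $\cX'$ closed under extensions and summands. By maximality of $U$, it has no non-zero rigid objects. If $\cX'=0$, let all the $X_j$ be equal to a fixed indecomposable object of $\cC'$. If $\cX'\ne0$, then Lemma~\ref{l:tame} applies, and we take the $X_j$ to be indecomposable objects from pairwise distinct tubes.

Lift the $X_j$ to indecomposable objects of $\cC$. There are no extensions between different tubes, or between different factors of $\cC_U$. So in both cases every $Y\in\cX$ with $\Ext^1(U,Y)=0$ is negligible. By Lemma~\ref{l:negligible}, $M$ is negligible. Hence $\Hom(M,\Sigma X_j)=0$ for some $j$, a contradiction.
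\end{proof}

\section{Mutation}
\label{s:mutation}

We now translate the preceding results into statements about cluster algebras, assuming in this section that $\KK$ is uncountable. The \emph{quiver} of a basic object $\bigoplus_iT_i$ has arrows $i\to j$ counted by the irreducible maps $T_i\to T_j$ in its additive closure. Let $\widetilde{Q}$ be an ice quiver without loops or $2$-cycles, with mutable part $Q$. As usual for cluster algebras, we disregard arrows between frozen vertices.

\begin{defn}
We say that $(\cC,T)$ \emph{categorifies} $Q$ if $T$ has quiver $Q$, and every sequence of mutations of $T$ induces the corresponding sequence of Fomin--Zelevinsky mutations of its quiver. A \emph{Frobenius categorification} of $\widetilde{Q}$ over $(\cC,T)$ is a Frobenius model of $\cC$, with indecomposable projectives $P_f$ indexed by the frozen vertices, in which the cluster-tilting object $\wh{T}\oplus\bigoplus_fP_f$ has the same property with respect to $\widetilde{Q}$.
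\end{defn}

For example, the cluster category of a Jacobi-finite non-degenerate potential on $Q$ categorifies $Q$ \cite{A,BIRSm,KY}. The arrows at the frozen vertices of a model can be read off from its frozen objects.

\begin{prop}
\label{p:arrows}
Let $\cE$ be a Frobenius model of $\cC$, and let $T^1\to T^0\to N_f\to\Sigma T^1$ be a minimal presentation of $N_f=\Sigma^2M_f$. In the quiver of $\wh{T}\oplus\bigoplus_fP_f$, the number of arrows $i\to f$ is the multiplicity of $T_i$ in $T^0$, and the number of arrows $f\to i$ is its multiplicity in $T^1$. The mutable part is the quiver of $T$.
\end{prop}

\begin{proof}
By Serre duality, the two functors in \eqref{eq:tops} are $\Hom(-,N_f)$ and $\Kd\Hom(-,\Sigma N_f)$. The arrows $i\to f$ and $f\to i$ are counted by the tops at $T_i$ of their respective restrictions to $\add T$. On $\add T$ there are exact sequences
\begin{gather*}
\Hom(-,T^1)\to\Hom(-,T^0)\to\Hom(-,N_f)\to0,\\
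\Hom(T^0,-)\to\Hom(T^1,-)\to\Kd\Hom(-,\Sigma N_f)\to0,
\end{gather*}
whose first maps are radical. This gives the two formulae. The last statement holds since a map between summands of $\wh{T}$ that factors through a projective lies in the square of the radical.
\end{proof}

\begin{defn}
An object $N\in\cC$ is \emph{coherent} if, for each cluster-tilting object obtained from $T$ by mutations, the two terms in the minimal presentation of $N$ have no common non-zero summand.
\end{defn}

The following lemma is in essence due to Dehy--Keller \cite{DK} and Plamondon \cite{Pl}; see also \cite{DF}. We include a proof in the form we need.

\begin{lem}
\label{l:coherent}
Assume that $(\cC,T)$ categorifies $Q$, and let $a_{ij}$ be the number of arrows $i\to j$.
\begin{enumerate}[label=(\roman*)]
\item If $N$ is coherent, then its indices $g$ and $g'$ with respect to $T$ and $\mu_kT$ satisfy $g'_k=-g_k$ and $g'_i=g_i+[g_k]_+a_{ik}-[-g_k]_+a_{ki}$ for $i\ne k$.
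\item Every integer vector is the index of a coherent object.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\overline{T}=T/T_k$, and take the exchange triangle $T_k^*\xrightarrow{u}U\to T_k\to\Sigma T_k^*$, in which $U=\bigoplus_iT_i^{a_{ik}}$. Let $N$ be the cone of $p\colon T^1\to T^0$, where $T^1$ and $T^0$ have no common summand. Suppose that $T^1\in\add\overline{T}$; the case $T^0\in\add\overline{T}$ is dual. Write $T^0=T_k^{c}\oplus V$ with $V\in\add\overline{T}$. Then $p$ lifts to $\tilde{p}\colon T^1\to U^c\oplus V$, and by the octahedral axiom $N$ is the cone of
\begin{equation}
\label{eq:new-pres}
(u^c,\tilde{p})\colon(T_k^*)^c\oplus T^1\to U^c\oplus V.
\end{equation}
This is a presentation with respect to $\mu_kT$, and (i) follows.

For (ii), say that a property of objects holds \emph{in general} for a pair $(T^1,T^0)$ if it holds for the cones of all maps in a dense open subset of $\Hom(T^1,T^0)$. We make two observations.

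First, a property holding in general for $(T^1,T^0)$ also does so for $(T^1\oplus W,T^0\oplus W)$. Indeed, on the open set where the component $W\to W$ is invertible, Gaussian elimination defines a surjective morphism to $\Hom(T^1,T^0)$ which preserves cones.

Secondly, a property holding in general for the pair in \eqref{eq:new-pres} also does so for $(T^1,T^0)$. Indeed, the maps whose first component is a left $\add\overline{T}$-approximation form a non-empty open set, and each of them can be brought to the form $(u^c,\tilde{p})$ by an automorphism of the target. So the property holds for all $\tilde{p}$ in a dense open set, and $\tilde{p}\mapsto p$ is a linear surjection.

Let $T'$ be obtained from $T$ by $r$ mutations. By these observations and induction on $r$, it holds in general for every pair that the minimal presentation with respect to $T'$ has no common summands. There are countably many $T'$, and $\KK$ is uncountable, so (ii) follows.
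\end{proof}

For a frozen vertex $f$ of $\widetilde{Q}$, let $g_f$ be the vector whose $i$-th entry is the number of arrows $i\to f$ minus the number of arrows $f\to i$. Up to a sign convention, these are the frozen rows of the extended exchange matrix.

\begin{thm}
\label{t:ice}
Assume that $(\cC,T)$ categorifies $Q$. Then $\widetilde{Q}$ has a Frobenius categorification over $(\cC,T)$ if and only if there are coherent objects $N_f$, with $\ind_TN_f=g_f$, whose direct sum $N$ fills $\cC$. When $Q$ is mutation-acyclic, the last condition is equivalent to $\Hom(N,X)\ne0$ for all $X\ne0$.
\end{thm}

\begin{proof}
Given a Frobenius categorification, put $N_f=\Sigma^2M_f$. By Proposition~\ref{p:arrows}, applied to each mutation of $T$, these objects are coherent and have index $g_f$. Their sum fills $\cC$ by Theorem~\ref{t:main}.

Conversely, Theorem~\ref{t:main} gives a model with frozen objects $\Sigma^{-2}N_f$. By Proposition~\ref{p:arrows} and coherence, its quivers have no $2$-cycles through mutable vertices, and the arrows at $f$ are given by the index of $N_f$. The rule in Lemma~\ref{l:coherent}(i) is Fomin--Zelevinsky mutation of these arrows.

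If $Q$ is mutation-acyclic, then $\cC$ is an acyclic cluster category \cite{KR2}, and Theorem~\ref{t:acyclic} applies.
\end{proof}

\begin{cor}
\label{c:two}
Assume that $Q$ has a Jacobi-finite non-degenerate potential. Assume that each mutable vertex of $\widetilde{Q}$ has an arrow to a frozen sink, and an arrow from some frozen vertex. Then $\widetilde{Q}$ has a Frobenius categorification. In particular, this holds for
\begin{enumerate}[label=(\roman*)]
\item $Q$ with polarised principal coefficients,
\item $Q$ with principal coefficients and one suitable further frozen vertex, and
\item any ice quiver with mutable part $Q$, after two suitable frozen vertices are added.
\end{enumerate}
\end{cor}

\begin{proof}
Choose coherent objects $N_f$ of index $g_f$. If $f$ is a sink then $N_f\in\add T$, so the first assumption gives $T\in\add N$. If there is an arrow $f\to i$, then $T_i$ is a summand of the term $T^1$ in the minimal presentation of $N_f$, so $\Ext^1(N_f,T_i)\ne0$. Hence $N$ fills $\cC$ by Proposition~\ref{p:ct-fill}. For (iii), add one frozen vertex with an arrow from every mutable vertex, and one with an arrow to every mutable vertex. For (ii), only the second of these is needed.
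\end{proof}

For acyclic $Q$, case (i) is due to Pressland \cite{P2}, whose categories are Hom-finite.

\begin{cor}
Assume that $Q$ is mutation equivalent to a Dynkin quiver. Then $\widetilde{Q}$ has a Frobenius categorification if and only if no mutable vertex is a source or a sink in any ice quiver mutation equivalent to $\widetilde{Q}$; that is, if and only if no exchange relation has a constant term.
\end{cor}

\begin{proof}
In an exact category the middle term of an exchange conflation is non-zero, so the condition is necessary. Conversely, choose coherent objects $N_f$ of index $g_f$ in the cluster category. If $N$ does not fill, then by Theorem~\ref{t:acyclic} and Serre duality there is an indecomposable $X$ with $\Hom(X,N)=0$.

Take the slice of the Auslander--Reiten quiver having $X$ as its unique sink. It is a cluster-tilting object reachable from $T$, and $X$ is a sink of its quiver \cite{BMRRT}. Since $\Hom(X,N_f)=0$, the object $X$ does not occur in the term $T^0$ of the minimal presentation of any $N_f$. By Lemma~\ref{l:coherent}(i), its vertex is a sink of the corresponding mutation of $\widetilde{Q}$.
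\end{proof}

\begin{eg}
Let $\widetilde{Q}$ have $r\geq3$ arrows $1\to2$, and one frozen vertex $f$, with $a>0$ arrows $f\to1$ and $b>0$ arrows $2\to f$. We claim that $\widetilde{Q}$ has a Frobenius categorification if and only if $a^2+b^2<rab$.

If the inequality fails, then $g_f$ becomes non-negative after some mutations. So any coherent object of this index is rigid, and does not fill. If it holds, then the cone $N$ of a general map $T_1^a\to T_2^b$ is a regular module. All its $\tau$-translates are sincere, so $\Ext^1_\cC(N,X)\ne0$ for transjective $X$. The same is true for regular $X$, since the symmetrised Euler form is negative on pairs of regular modules. So Theorem~\ref{t:ice} applies. The case $a=b=r=3$ is realised by Cohen--Macaulay modules over the third Veronese subring of $\KK[[x,y,z]]$; see \cite{IY,KR2}.
\end{eg}

\section{\texorpdfstring{$2$}{2}-cycles}
\label{s:2-cycles}

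By Proposition~\ref{p:arrows}, a $2$-cycle between a mutable and a frozen vertex appears precisely when a frozen object fails to be coherent. The corrigendum to \cite{P1} shows that Hom-finite Frobenius cluster categories have no $2$-cycles between two mutable vertices, and leaves open whether they can have one through a single mutable vertex. We close by showing that they can.

\begin{thm}
There is a Hom-finite Frobenius cluster category in which the quiver of every cluster-tilting object has a $2$-cycle through a mutable vertex.
\end{thm}

\begin{proof}
Take the quiver with vertices $0,1,2$ and one arrow $i\to j$ for each $i\ne j$. Write paths as sequences of vertices, read from left to right. Let $B$ be the quotient of its path algebra by all paths of length two starting at $0$, together with
\[120,\qquad210,\qquad101+121,\qquad202+212.\]
All paths of length three vanish in $B$. The projective $P_i$ is spanned by the paths starting at $i$, and $P_0,P_1,P_2$ have dimensions $3,5,5$. There is a symmetry exchanging $1$ and $2$.

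The module $X=\rad P_2$ is generated by $x_0=20$ and $x_1=21$, subject to $x_1(10)=0$ and $x_0(02)+x_1(12)=0$. Its image under the symmetry is $Y=\rad P_1$. Both are indecomposable of dimension $4$, and there are exact sequences
\begin{equation}
\label{eq:exchange}
0\to X\to P_0\oplus P_2\to Y\to0,\qquad0\to Y\to P_0\oplus P_1\to X\to0,
\end{equation}
with $x_0\mapsto(0,20)$ and $x_1\mapsto(01,21)$ in the first. For a module $Z$ with dimension vector $(z_0,z_1,z_2)$, let $h=\dim\Hom(X\oplus Y,Z)$. By \eqref{eq:exchange}, $\Ext^1(X,Z)$ has dimension $h-z_0-z_1$, and $\Ext^1(Y,Z)$ has dimension $h-z_0-z_2$. Using the presentations of $X$ and $Y$, we obtain the following dimensions.
\[\begin{array}{c|ccccc}
Z&(z_0,z_1,z_2)&\Hom(X,Z)&\Hom(Y,Z)&\Ext^1(X,Z)&\Ext^1(Y,Z)\\\hline
P_0&(1,1,1)&1&1&0&0\\
P_1&(1,2,2)&1&2&0&0\\
Y&(1,1,2)&1&2&1&0
\end{array}\]
By the symmetry, the only non-split extensions between indecomposable objects of $\cE=\add(B\oplus X\oplus Y)$ are the scalar multiples of \eqref{eq:exchange}. So $\cE$ is closed under extensions, and is Frobenius with projective-injectives $\add B$. Its stable category is semisimple, with two simple objects exchanged by $\Sigma$, and is therefore $2$-Calabi--Yau. The basic cluster-tilting objects are $B\oplus X$ and $B\oplus Y$, and by symmetry we need only consider $T=B\oplus X$.

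We compute the projective dimensions of the simple $\End(T)$-modules. Splicing the sequences \eqref{eq:exchange} gives a resolution of length $3$ of the simple at $X$. The simple at $P_i$ has syzygy $\Hom(T,\rad P_i)$. The modules $\rad P_i$ are $X$, $Y$ and $S_1\oplus S_2$, where $S_j$ is the simple $B$-module at $j$. Now
\[P_0\oplus P_2\to Y,\qquad X\to S_1,\qquad P_2\to S_2\]
are right $\add T$-approximations, with kernels $X$, $P_0$ and $X$ respectively. So the simples at the $P_i$ have projective dimension at most $2$. Thus $\End(T)$ has global dimension at most $3$, and $\cE$ is a Frobenius cluster category.

Finally, $P_0$ is a summand of both the projective cover and the injective hull of $X$, and every radical endomorphism of $X$ factors through a projective. Hence there are irreducible maps $P_0\to X$ and $X\to P_0$ in $\add T$.
\end{proof}

In this example, the frozen object of $P_0$ is $X\oplus Y$.

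\end{document}
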